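\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ra}{\rightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\dR}{R\Gamma_{\rm dR}}
\newcommand{\cris}{R\Gamma_{\rm cris}}
\newcommand{\Tate}{\widehat H}
\newcommand{\St}{{\rm St}}

\begin{document}

\title[Smith theory for de Rham cohomology]
{Smith theory for de Rham and crystalline cohomology in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Galois modules beyond curves}

Let a finite group $G$ act on a smooth projective variety $X$ of
dimension $d$ over an algebraically closed field $k$ of characteristic
$p>0$. Fixed point formulas compute the characters of the cohomology
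of $X$. When $p$ divides the order of $G$, characters do not detect
indecomposable summands, and one would like a fixed point formula that
does. This is the problem addressed by Borne in \cite{Borne}.

For curves, and groups with cyclic $p$-Sylows, it has been solved.
Riemann-Roch spaces of large degree were decomposed by Nakajima
\cite{Naka} for $G=\mathbb Z/p$, and by Borne \cite{Borne} for all
cyclic groups. Holomorphic differentials were treated by Bleher,
Chinburg and Kontogeorgis \cite{BCK}, de Rham cohomology by Garnek and
Kontogeorgis \cite{GK}, and crystalline cohomology very recently by
Garnek \cite{Gar}. The answers are expressed through ramification
jumps. Some hypothesis on the group is needed, since for
$(\mathbb Z/p)^2$ the modules can move in continuous families
\cite{GarInd}.

These works depend on the smoothness of the quotient curve and on the
ramification theory of local fields. Neither is available for $d\geq
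2$, and we know of no earlier formula there for general wild actions,
even for an automorphism of order $p$ of a surface. The purpose of
this article is to give such formulas for de Rham and crystalline
cohomology, in every dimension $d<p$.

\subsection{The role of the fixed scheme}

Call two complexes of $G$-modules \emph{stably isomorphic}, and write
$C\sim C'$, if they become isomorphic when bounded complexes of
projective modules are set to zero (see \S\ref{stable}). For finitely
generated $k[G]$-modules, this means that their non projective
indecomposable summands agree, with multiplicities.

In topology, Smith theory describes the cochains of a $G$-space up to
stable isomorphism in terms of fixed points. The reason is that
cellular cochains are permutation modules, whose Brauer quotients (see
\S\ref{Brauer}) are the cochains of the fixed sets. Rickard
\cite{RickEt} proved the same for \'etale cohomology. For de Rham
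cohomology the fixed \emph{set} is not enough: the curves $y^p-y=x^m$
have one fixed point under $\mathbb Z/p$, and arbitrarily many non
projective summands. We show that the right object is the derived
fixed \emph{scheme}.

For an automorphism $g$ of $X$, with graph $\Gamma_g$, let
$X^g=\Delta\cap\Gamma_g$ be its fixed scheme, and put
$$E^i(g)=H^i(X\times X,\mc O_\Delta\otimes^L\mc O_{\Gamma_g}).$$
If $X^g$ is finite, then $\Delta$ and $\Gamma_g$ are Tor-independent,
and $E^*(g)$ is the ring $\mc O(X^g)$ in degree $0$. For projective
$X$ we write $L(g)=(\Delta\cdot\Gamma_g)=\sum(-1)^i\dim E^i(g)$.

\subsection{Localization: main results}

We denote by $W$ the ring of Witt vectors of $k$, and by $V^{(p^r)}$
the $r$-th Frobenius twist of a vector space $V$. The general statement
makes no assumption on the fixed points.

\begin{thm}
\label{Main}
Let $G=\langle\sigma\rangle$ be a cyclic $p$-group acting on a smooth
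quasi-projective variety $X$ of dimension $d<p$. Then $\dR(X)$ is
stably isomorphic to a bounded complex $\mc P$ of permutation
$k[G]$-modules whose Brauer quotients are given as follows: if $m$
divides $\#G$ and $H=\langle\sigma^m\rangle$, then
$$H^i(\mc P[H])\simeq E^i(\sigma^m)^{(\#H)}\qquad\text{for all }i.$$
\end{thm}

In the rest of this introduction $X$ is smooth and projective. For
isolated fixed points we obtain a closed formula, in which lengths of
fixed schemes take the place of the ramification jumps.

\begin{thm}
\label{Cyclic}
Let $G=\langle\sigma\rangle$ have order $p^n$, and let $d<p$. Suppose
that for $0\leq j<n$ the fixed scheme of $\sigma^{p^j}$ is finite, of
length $\mu_j$, and put $\mu_{-1}=0$. Then
$$\cris(X/W)\sim\bigoplus_{j=0}^{n-1}
W[G/\langle\sigma^{p^j}\rangle]^{\oplus(\mu_j-\mu_{j-1})/p^j},$$
and the same holds for $\dR(X)$ with $k$ in place of $W$.
\end{thm}

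Thus the cohomology behaves as if each fixed scheme were a set of
distinct points. In general, the module one finds is the ring of
functions on the fixed scheme itself.

\begin{thm}
\label{Sylow}
Let $G$ be a finite group with cyclic $p$-Sylows, $P$ a subgroup of
order $p$, and $N$ its normalizer. Suppose that $d<p$ and that $Z=X^P$
is finite. Then there is a canonical $N$-equivariant isomorphism of
$k$-algebras
$$\mc O(Z)^{(p)}\simeq\Tate^0(P,\dR(X)),$$
and we have
$$\dR(X)\sim{\rm Ind}_N^G\,\mc O(Z)^{(p)}.$$
The right hand side is a trivial source module, and $\cris(X/W)$ is
stably isomorphic to its trivial source lift to $W$.
\end{thm}

If $G$ has order $p$, the non projective indecomposable $W[G]$-lattices
are $W$ and $W[\zeta]$, where $\zeta$ is a primitive $p$-th root of
unity. The second one measures the arithmetic genus of the fixed
scheme.

\begin{thm}
\label{Curves}
Let $G=\langle\sigma\rangle$ have odd order $p>d$, and write
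$\cris(X/W)\sim W^{\oplus a}\oplus W[\zeta]^{\oplus b}$.

(i) We have $a-b=L(\sigma)$ and $b\leq\sum_{i\text{ odd}}\dim E^i(\sigma)$.

(ii) If $Z=X^\sigma$ has dimension at most $1$, then
$b=2\dim H^1(Z,\mc O_Z)$.
\end{thm}

Here $Z$ may be non reduced and have embedded points, so (ii) applies
to \emph{every} automorphism of order $p\geq3$ of a surface. For
instance, the following statement covers K3 surfaces and smooth
surfaces in $\mathbb P^3$.

\begin{cor}
\label{Surfaces}
Let $X$ be a connected surface with $H^1_{\rm dR}(X)=0$, and $\sigma$
an automorphism of order $p\geq3$ with fixed scheme $Z\neq\emptyset$.
Put $g=\dim H^1(Z,\mc O_Z)$. Then, for some $c\geq0$,
$$H^2_{\rm cris}(X/W)\simeq W^{\oplus L(\sigma)+2g-2}\oplus
W[\zeta]^{\oplus 2g}\oplus W[G]^{\oplus c}.$$
So $\sigma$ has on $H^2_{\rm dR}(X)$ exactly $L(\sigma)+2g-2$ Jordan
blocks of size $1$ and $2g$ of size $p-1$, all others being of size
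$p$. In particular $2(p-1)g\leq b_2(X)$.
\end{cor}

For involutions a separate, elementary, argument works in all
dimensions, and reaches coherent cohomology as well. It gives a
modular form of the Atiyah-Bott formula.

\begin{thm}
\label{Invol}
Let $p=\#G=2$, let $d$ be arbitrary, and suppose that $Z=X^G$ is
finite, of length $\mu$.

(i) For any locally free $G$-sheaf $\mc E$ of finite rank we have
$R\Gamma(X,\mc E)\sim k^{\oplus t}$, where $2^dt$ is the number of
trivial summands of $H^0(Z,\mc E_{|Z})$.

(ii) If $\mc L$ is an ample invertible $G$-sheaf, then for large $n$
the module $H^0(X,\mc L^{\otimes 2n})$ is the sum of
$k^{\oplus\mu/2^d}$ and a free module.

(iii) $\cris(X/W)\sim W^{\oplus\mu}$.
\end{thm}

Apart from this case, we do not know whether Theorems \ref{Cyclic} and
\ref{Sylow} hold for $d\geq p$. We also give no formula for individual
coherent sheaves when $p$ is odd.

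\subsection{Localization: construction}

Section \ref{Perm} contains the representation theory we need. In
section \ref{Constr} we construct $\mc P$. It is the Hochschild complex
of $X$, on which $\sigma$ acts both through $X$ and by a rotation of
the circle. After edgewise subdivision \cite{BHM}, this action
permutes tensor factors. The use of subdivision and of the map
$v\mapsto v^{\otimes p}$ comes from Kaledin's noncommutative Cartier
isomorphism \cite{Kal}. It was applied to bimodules by Lipshitz and
Treumann \cite{LT}; see also \cite{KMN}.

The new point is in section \ref{Comp}: modulo projective modules, the
effect of the rotation is exactly to insert the de Rham differential,
so that one recovers the de Rham complex with its \emph{geometric}
action. The hypothesis $d<p$ is used only there, through the
Hochschild-Kostant-Rosenberg decomposition, which can fail in larger
dimension \cite{ABM}. Section \ref{Appl} deduces the explicit formulas.

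\section{Complexes of permutation modules}
\label{Perm}

\subsection{Stable categories}
\label{stable}

Let $\St(k[G])$ be the quotient of the bounded derived category of all
$k[G]$-modules by the bounded complexes of projectives. Define
$\St(W[G])$ in the same way, using finitely generated modules. These
are equivalent to the stable categories of $k[G]$-modules and of
$W[G]$-lattices (\cite{RickSt}, \cite{Buch}). So a bounded complex with
finitely generated cohomology is stably isomorphic to a finitely
generated module, respectively a lattice, which is unique up to
projective summands. Tate hypercohomology is given by
$\Tate^i(G,C)={\rm Hom}_{\St(k[G])}(k,C[i])$.

For $X$ smooth and projective we use three standard properties of
$\cris(X/W)$, seen as a complex of $W[G]$-modules (see \cite{Berth}).
Its derived reduction modulo $p$ is $\dR(X)$, it satisfies Poincar\'e
duality, and the alternating trace of $g$ on its rational cohomology is
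$L(g)$. Characters of projective lattices vanish on nontrivial
$p$-elements. Hence for a lattice $\Lambda\sim\cris(X/W)$ we have
\begin{equation}
\label{trace}
{\rm tr}(g|\Lambda)=L(g)\qquad\text{for every $p$-element }g\neq1.
\end{equation}

\begin{lem}
\label{open}
Let a group $P$ of order $p$ act on a quasi-projective variety $X$,
and let $U$ be a $P$-stable open containing $X^P$. If $\mc F$ is a
quasicoherent $P$-sheaf, or the de Rham complex, then
$R\Gamma(X,\mc F)\ra R\Gamma(U,\mc F)$ is a stable isomorphism.
\end{lem}

\begin{proof}
On a stable affine open with free action there is a function of trace
$1$, so the sections of a quasicoherent $P$-sheaf form a projective
$k[P]$-module. By \v Cech cohomology, $R\Gamma(X-X^P,\mc F)$ and
$R\Gamma(U-X^P,\mc F)$ are stably zero. We conclude by Mayer-Vietoris.
\end{proof}

\subsection{Brauer quotients}
\label{Brauer}

From here to the end of section \ref{Comp}, $G=\langle\sigma\rangle$ is
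cyclic of order $q=p^n>1$. A \emph{permutation module} is a module
$k[S]$, where $S$ is a possibly infinite $G$-set. It can be written
$$M=\bigoplus_H k[G/H]\otimes V_H$$
for some vector spaces $V_H$. Since each $k[G/H]$ has a local
endomorphism ring, a direct summand of a permutation module is again
one (\cite{AF}, Theorem 26.5).

\begin{defi}
The \emph{Brauer quotient} of a $k[G]$-module $M$ at a subgroup $H$ is
the $k[G/H]$-module
$$M[H]=M^H\Big/\sum_{H'\subsetneq H}{\rm Tr}_{H'}^H(M^{H'}).$$
\end{defi}

This is an additive functor, which we apply termwise to complexes, and
$k[S][H]=k[S^H]$.

\begin{lem}
\label{power}
Let $\sigma$ act on $V^{\otimes q}$ by cyclic permutation, where $V$ is
a vector space. This is a permutation module. If $H$ has order $h$ and
index $m$, then $v\mapsto v^{\otimes h}$ defines an isomorphism
$(V^{\otimes m})^{(h)}\simeq V^{\otimes q}[H]$.
\end{lem}

\begin{proof}
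The words in a basis of $V$ form a permuted basis. The words fixed by
$H$ are the $w^{\otimes h}$, with $w$ of length $m$. Modulo the other
orbits, $(\sum\lambda_ww)^{\otimes h}=\sum\lambda_w^hw^{\otimes h}$.
\end{proof}

\subsection{Minimal complexes}

The next two lemmas are of a kind familiar from the work of Bouc
\cite{Bouc}. We give proofs because our modules are infinite
dimensional.

For a permutation module $M$, the space $V_H$ is identified with the
image of the norm element of $k[G/H]$ acting on $M[H]$. So it is a
functor of $M$. For a morphism $f$, the induced map $V_H(f)$ is the
reduction, modulo the augmentation ideal, of the component
$k[G/H]\otimes V_H\ra k[G/H]\otimes V'_H$ of $f$. We call a complex of
permutation modules \emph{minimal} if its differential $\partial$
satisfies $V_H(\partial)=0$ for all $H$.

\begin{lem}
\label{minimal}
A bounded complex of permutation modules is the direct sum of a
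minimal complex and a contractible one.
\end{lem}

\begin{proof}
Fix $H$ and a degree $i$. Let $A$ be a complement of the kernel of
$V_H(\partial^i)$, let $A'$ be its image, and choose a complement of
$A'$. The component $k[G/H]\otimes A\ra k[G/H]\otimes A'$ of
$\partial^i$ is invertible, because the augmentation ideal is
nilpotent. By Gaussian elimination it splits off as a contractible
summand. On the complement $V_H(\partial^i)=0$, and this property
passes to direct summands. It remains to repeat this for the finitely
many pairs $(H,i)$.
\end{proof}

\begin{lem}
\label{conc}
Let $\mc P$ be a bounded minimal complex such that, for all $H\neq1$,
the cohomology of $\mc P[H]$ lies in degree $0$. Then $\mc P^i$ is free
for $i\neq0$. In particular $\mc P\sim\mc P^0$, and
$\mc P^0[H]=H^0(\mc P[H])$ for $H\neq1$.
\end{lem}

\begin{proof}
Otherwise, let $H\neq1$ be the largest subgroup such that
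$V_H(\mc P^i)\neq0$ for some $i\neq0$. For every $i\neq0$, the module
$\mc P^i[H]=k[G/H]\otimes V_H(\mc P^i)$ is then free over $k[G/H]$.

Suppose it is nonzero for some $i>0$, and take $i$ maximal. Then
$\mc P^{i-1}[H]\ra\mc P^i[H]$ is onto. But its image lies in the
radical. For the summands $k[G/H]$ this follows from minimality, and
for the summands $k[G/H']$ with $H'\supsetneq H$ it holds because
their image is fixed by $H'$. This is a contradiction.

Suppose it is nonzero for some $i<0$, and take $i$ minimal. Then
$\mc P^i[H]\ra\mc P^{i+1}[H]$ is injective. But by minimality it kills
the nonzero subspace $V_H(\mc P^i)$, again a contradiction.
\end{proof}

\subsection{Lattices}

\begin{lem}
\label{lattice}
Let $\Lambda$ be a $W[G]$-lattice and $S$ a finite $G$-set. If
$\Lambda/p\simeq k[S]$, and ${\rm tr}(g|\Lambda)=\#S^g$ for all
$g\neq1$, then $\Lambda\simeq W[S]$.
\end{lem}

\begin{proof}
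A free summand of $\Lambda/p$ lifts to a $W$-split injection
$W[G]\ra\Lambda$. This splits over $W[G]$, as one sees by dualizing.
So we may assume that $S$ has no free orbit. An element $\tau$ of order
$p$ then fixes $S$, so its trace on $\Lambda$ equals the rank, and
$\tau$ acts trivially. We conclude by induction, applied to
$G/\langle\tau\rangle$.
\end{proof}

\section{The permutation complex of a $G$-variety}
\label{Constr}

\subsection{Definition}

Let $R$ be a smooth $k$-algebra with an action of $G$, and let
$R^\natural$ be the usual cyclic module, with
$R^\natural_r=R^{\otimes(r+1)}$. Its $q$-fold edgewise subdivision
(\cite{BHM}, \S1) is the simplicial module with $r$-simplices
$$(R^{\otimes(r+1)})^{\otimes q}.$$
We think of a pure tensor as $q$ blocks placed around a circle, each
with entries numbered from $0$ to $r$. For $i<r$, the face $d_i$
multiplies the entries $i$ and $i+1$ in every block. The face $d_r$
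multiplies the last entry of each block into the first entry of the
next one. Degeneracies insert $1$ in every block. The shift of blocks
$$\rho(v_0\otimes\cdots\otimes v_{q-1})=
v_{q-1}\otimes v_0\otimes\cdots\otimes v_{q-2}$$
is a simplicial automorphism. It commutes with the action of $\sigma$
on all entries.

\begin{defi}
We denote by $T(R)$ the chain complex of this simplicial module, on
which the generator of $G$ acts by $\rho\sigma$.
\end{defi}

Here is another description. For an $R$-bimodule $B$ and $m\geq1$, let
$$C_m(B)=(B\otimes_R\cdots\otimes_RB)\otimes_{R\otimes R}R
\qquad(m\text{ factors }B),$$
with its action of $\mathbb Z/m$ by cyclic permutation. For a free
bimodule we have $C_m(R\otimes V\otimes R)=(R\otimes V)^{\otimes m}$.
Let $R_\sigma$ be $R$ with its right action twisted by $\sigma$, and
let $B_r=R\otimes R^{\otimes r}\otimes R_\sigma$ be its simplicial bar
resolution by free bimodules.

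Then $C_m(B_r)=(R^{\otimes(r+1)})^{\otimes m}$, with the faces described
above, except that $d_r$ applies $\sigma^{-1}$ to the last entry of
each block before moving it to the next block. Since $\sigma^q=1$, the
map $1\otimes\sigma\otimes\cdots\otimes\sigma^{q-1}$, applied block by
block, commutes with the faces and transforms $\rho$ into $\rho\sigma$.
It is thus an isomorphism of complexes of $k[G]$-modules
\begin{equation}
\label{untwist}
C_q(B_\bullet)\simeq T(R).
\end{equation}

\subsection{The affine case}

\begin{prop}
\label{affine}
(i) $T(R)$ is $G$-homotopy equivalent to a bounded complex of
permutation modules, in nonnegative homological degrees.

(ii) For $H$ of index $m$ in $G$, there is a natural isomorphism
$T(R)[H]\simeq C_m(B_\bullet)^{(\#H)}$. The complex $C_m(B_\bullet)$
represents $R_{\sigma^m}\otimes^L_{R\otimes R}R$.
\end{prop}

\begin{proof}
(i) As $R\otimes R$ is regular, $R_\sigma$ has a projective bimodule
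resolution of finite length $\ell$. Let $B'_\bullet$ be the simplicial
bimodule attached to it by Dold-Kan. It is simplicially homotopy
equivalent to $B_\bullet$. Any functor applied degreewise preserves
simplicial homotopies, so $C_q(B_\bullet)$ is $G$-homotopy equivalent
to the normalized complex of $C_q(B'_\bullet)$. Each $B'_r$ is a
retract of a free bimodule. So the terms of this normalized complex
are summands of modules $V^{\otimes q}$, hence permutation modules.

Moreover $B'_r$ is spanned by pullbacks along surjections $[r]\ra[a]$
with $a\leq\ell$. If $r>q\ell$, any $q$ such surjections identify a
common pair $i,i+1$. So $C_q(B'_r)$ is spanned by degenerate simplices,
and the normalized complex vanishes in degree $r$.

(ii) In each degree the isomorphism is given by (\ref{untwist}) and
Lemma \ref{power}. It commutes with the faces, as is clear on pure
tensors. By Eilenberg-Zilber, the degreewise tensor product over $R$
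of $m$ copies of $B_\bullet$ is a resolution of $R_{\sigma^m}$ by free
bimodules, whence the last assertion.
\end{proof}

\subsection{The quasi-projective case}

Let $X$ be a smooth quasi-projective $G$-variety. Choose a finite
cover by $G$-stable affine opens, and let $T(X)$ be the total
alternating \v Cech complex of the presheaf $U\mapsto T(\mc O(U))$.

\begin{prop}
\label{global}
$T(X)$ is $G$-homotopy equivalent to a bounded minimal complex $\mc P$
of permutation modules. For $H$ of index $m$ we have
$H^i(\mc P[H])\simeq E^i(\sigma^m)^{(\#H)}$.
\end{prop}

\begin{proof}
$T(X)$ is built from finitely many complexes $T(R)$ by shifts and
mapping cones. So the first assertion follows from Proposition
\ref{affine} (i) and Lemma \ref{minimal}.

Brauer quotients preserve homotopy equivalences. By Proposition
\ref{affine} (ii), $T(X)[H]$ is the Frobenius twist of a \v Cech
complex for $\mc O_\Delta\otimes^L\mc O_{\Gamma_{\sigma^m}}$, relative
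to the affine opens $U\times U$. These cover its support. (Replacing
$\sigma$ by $\sigma^{-1}$ only exchanges the factors of $X\times X$, so
the convention for the action on functions is immaterial.)
\end{proof}

\section{Comparison to the de Rham complex}
\label{Comp}

In this section we work in derived $\infty$-categories, so that fibres
are functorial and commute with the formation of \v Cech complexes.

\subsection{A Gysin triangle}

Let $CC(R)$ be the total complex of the $(b,B)$-bicomplex computing the
cyclic homology of $R$, and $S:CC(R)\ra CC(R)[2]$ the periodicity
operator of Connes. Here $G$ acts through its action on $R$ only.

We recall two facts, both functorial in the cyclic module. First, the
realization $|R^\natural|$ carries an action of the circle group
$\mathbb T$. Its homotopy orbits are $CC(R)$, and a generator of
$H^2(B\mathbb T,\mathbb Z)$ acts on them by $\pm S$ (\cite{Hoy},
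Theorems 2.1 and 2.3, and the proof of the latter). Second, the
realization of the edgewise subdivision is equivalent to
$|R^\natural|$, and this equivalence identifies the action of
$\langle\rho\rangle$ with that of the subgroup of order $q$ of
$\mathbb T$ (\cite{BHM}, \S1, and \cite{NS}, Appendix B). On $H_0$ it
is induced by the product $R^{\otimes q}\ra R$.

\begin{prop}
\label{Gysin}
There is a nonzero class $u\in H^2(G,k)$ and a fibre sequence of
complexes of $k[G]$-modules, functorial in $R$:
$$T(R)\longrightarrow CC(R)\xrightarrow{\;S-u\;}CC(R)[2].$$
\end{prop}

\begin{proof}
View $A=|R^\natural|$ as a local system of complexes on
$B\mathbb T\times BG$. By the second fact, $T(R)=i^*A$, where
$i:BG\ra B\mathbb T\times BG$ is induced by $g\mapsto(\chi(g),g)$ for a
faithful character $\chi:G\ra\mathbb T$.

This homomorphism identifies $G$ with the kernel of the surjective
character $(z,g)\mapsto z\chi(g)^{-1}$. So $i$ is an oriented circle
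bundle with Euler class $c-c_1(\chi)$, where $c$ generates
$H^2(B\mathbb T,\mathbb Z)$. Write $i_!$ for the left adjoint of $i^*$.
The Gysin sequence $i_!k\ra k\ra k[2]$, tensored with $A$, is a fibre
sequence
$$i_!i^*A\longrightarrow A\xrightarrow{\;c-c_1(\chi)\;}A[2].$$
Now apply $\pi_!$, where $\pi:B\mathbb T\times BG\ra BG$ is the
projection. Since $\pi i$ is the identity, the first term becomes
$T(R)$. By the first fact, $\pi_!A=CC(R)$, with $c$ acting by $\pm S$.
We take for $u$ the image of $\pm c_1(\chi)$. It is nonzero because
$c_1(\chi)$ generates $H^2(G,\mathbb Z)$.
\end{proof}

Up to a shift, the cone of $u:k\ra k[2]$ is the complex
$k[G]\xrightarrow{\sigma-1}k[G]$. So $u:C\ra C[2]$ is a stable
isomorphism for every bounded complex $C$.

\subsection{The comparison morphism}

Write $\Omega_R^{<p}$ for the quotient of the de Rham complex by the
forms of degree at least $p$.

\begin{prop}
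\label{compare}
(i) There is a morphism $\kappa:T(R)\ra\Omega^{<p}_R$ in $\St(k[G])$,
natural in the smooth $G$-algebra $R$. Its composite with the
projection to $R$ is the morphism given in degree $0$ by the product
$R^{\otimes q}\ra R$.

(ii) If $\dim R<p$, then $\kappa$ is an isomorphism. Likewise
$T(X)\sim\dR(X)$ if $\dim X<p$.
\end{prop}

\begin{proof}
(i) Send $a_0\otimes\cdots\otimes a_r$ to
$\frac1{r!}a_0\,da_1\cdots da_r$ if $r<p$, and to $0$ otherwise. This
map kills the image of $b$ and transforms $B$ into the de Rham
differential (see \cite{Lod}, \S2.3). Put $e=p-1$. For $i\geq0$, let
$F_i$ be the quotient of $\Omega^{<p}_R$ by the forms of degree greater
than $i$, shifted by $[2i]$. We get a natural chain map
\begin{equation}
\label{HKR}
CC(R)\longrightarrow\bigoplus_{i\geq0}F_i.
\end{equation}
On the right, $S$ acts by the projections $F_{i+1}\ra F_i[2]$, and by
zero on $F_0=R$. These projections are isomorphisms for $i\geq e$.

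Let $\kappa_i:T(R)\ra F_i$ be the components of the composite of
(\ref{HKR}) with $T(R)\ra CC(R)$. By Proposition \ref{Gysin} we have
$S\kappa_{i+1}=u\kappa_i$, so $S^e\kappa_e=u^e\kappa_0$. Since
$F_e=\Omega^{<p}_R[2e]$, we can put $\kappa=u^{-e}\kappa_e$. Its
projection to $R$ is $\kappa_0$. Finally $\kappa_0$ is a morphism in
the derived category from a connective complex to a module, so it is
determined by its effect on $H_0$, which is the product.

(ii) If $\dim R<p$, the Hochschild-Kostant-Rosenberg theorem
(\cite{Lod}, Theorem 3.4.4) shows that our map is an isomorphism on
Hochschild homology. So (\ref{HKR}) is a quasi-isomorphism, and $T(R)$
is the fibre of
$$S-u:\bigoplus_{i\geq0}F_i\longrightarrow\bigoplus_{i\geq0}F_i[2].$$
The same holds for $T(X)$, with each $F_i$ replaced by its \v Cech
complex. We treat both cases together.

For $a\geq e$, the map $S-u$ sends $\bigoplus_{i>a}F_i$ to
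$\bigoplus_{i\geq a}F_i[2]$. On the graded pieces of these two
filtrations it induces the isomorphisms $S:F_{a+1}\ra F_a[2]$. In any
given degree, the filtrations vanish for large $a$. So $S-u$ is a
quasi-isomorphism from $\bigoplus_{i>e}F_i$ to
$\bigoplus_{i\geq e}F_i[2]$. Our fibre is therefore also the fibre of
the map induced on the quotients:
$$S-u:\bigoplus_{i=0}^{e}F_i\longrightarrow\bigoplus_{i=0}^{e-1}F_i[2].$$

These complexes are bounded, and we pass to $\St(k[G])$. The
restriction of the last map to $\bigoplus_{i<e}F_i$ is triangular with
diagonal entries $-u$, hence invertible. So the projection $\kappa_e$
from the fibre to the remaining summand $F_e$ is a stable isomorphism.
As the dimension is less than $p$, the complex $F_e[-2e]$ is the whole
de Rham complex.
\end{proof}

Theorem \ref{Main} follows from Propositions \ref{global} and
\ref{compare}.

\section{Applications}
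\label{Appl}

In this section $X$ is smooth and projective.

\subsection{Isolated fixed points of a cyclic $p$-group}

\begin{proof}[Proof of Theorem \ref{Cyclic}]
Let $\mc P$ be the minimal complex of Proposition \ref{global}. For
$H=\langle\sigma^{p^j}\rangle\neq1$, the cohomology of $\mc P[H]$ lies
in degree $0$ and has dimension $\mu_j$. By Lemma \ref{conc},
$\dR(X)\sim k[S]$ for a $G$-set $S$ in which $\sigma^{p^j}$ has exactly
$\mu_j$ fixed points for each $j<n$. So $S$ has
$(\mu_j-\mu_{j-1})/p^j$ orbits of size $p^j$, and its other orbits are
free. This is the formula for de Rham cohomology.

Let $\Lambda\sim\cris(X/W)$ be a lattice. After adjusting the number of
free orbits, we have $\Lambda/p\simeq k[S]$. For $g\neq1$ the number
$L(g)$ is the length of $X^g$, which depends only on
$\langle g\rangle$, and so equals $\#S^g$. By (\ref{trace}) and Lemma
\ref{lattice}, $\Lambda\simeq W[S]$.
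\end{proof}

\subsection{Groups with cyclic $p$-Sylows}

\subsubsection{A Cartier isomorphism for the fixed scheme}

Let $P$ be a group of order $p$, and $R_0$ the polynomial ring on a
finite free $P$-set of variables. For $0<i<p$, no set of $i$ variables
is stable under $P$, so $\Omega^i_{R_0}$ is a free $k[P]$-module. Hence
the projection
\begin{equation}
\label{univ}
\Tate^0(P,\Omega^{<p}_{R_0})\longrightarrow\Tate^0(P,R_0)
\end{equation}
is an isomorphism of rings.

\begin{defi}
Let $R$ be a smooth $P$-algebra and $f\in R$. Take
$R_0=k[x_g:g\in P]$, and lift the class of $\prod_gx_g$ along
(\ref{univ}). We denote by $\gamma(f)\in\Tate^0(P,\Omega^{<p}_R)$ the
image of this lift under $x_g\mapsto gf$.
\end{defi}

This definition is natural in $R$ and does not involve a generator of
$P$. So $\gamma$ commutes with any group of automorphisms normalizing
$P$. The norm $f\mapsto\prod_ggf$ is multiplicative, and it is additive
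modulo traces. Applying (\ref{univ}) with two sets of variables, we see
that $\gamma$ is a homomorphism of $k$-algebras
$R^{(p)}\ra\Tate^0(P,\Omega^{<p}_R)$.

\begin{prop}
\label{Cartier}
If $\dim R<p$ and the fixed scheme $Z$ of ${\rm Spec}\,R$ is finite,
then $\gamma$ induces an isomorphism
$\mc O(Z)^{(p)}\simeq\Tate^0(P,\Omega^\bullet_R)$.
\end{prop}

\begin{proof}
Choose a generator $\sigma$ of $P$. For any smooth $P$-algebra $R$,
the invariant $0$-chain
$f\otimes\sigma f\otimes\cdots\otimes\sigma^{p-1}f$ defines a class
$\nu(f)\in\Tate^0(P,T(R))$. We claim that $\kappa(\nu(f))=\gamma(f)$.
By naturality it is enough to check this for a variable of $R_0$.
There it follows from Proposition \ref{compare} (i) and from the
injectivity of (\ref{univ}).

Under our hypotheses, let $\mc P$ be the minimal complex homotopy
equivalent to $T(R)$. It has no terms in positive cohomological
degree, and by Lemma \ref{conc} the inclusion $\mc P^0\ra\mc P$ is a
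stable isomorphism. So
$$\Tate^0(P,T(R))=\Tate^0(P,\mc P^0)=\mc P^0[P]=H^0(T(R)[P])
=\mc O(Z)^{(p)}.$$
This identification sends the class of an invariant $0$-chain to its
class in the Brauer quotient. Hence it sends $\nu(f)$ to $f_{|Z}$.
Since $\kappa$ is invertible, the Proposition follows.
\end{proof}

\subsubsection{Proof of Theorem \ref{Sylow}}

The first assertion follows from Lemma \ref{open} and Proposition
\ref{Cartier}, applied to an $N$-stable affine neighbourhood of $Z$.

Let $Q\supset P$ be a $p$-Sylow of $G$; it lies in $N$. Let $M$ be the
$k[N]$-module without projective summand which is stably isomorphic to
$\dR(X)$. By Theorem \ref{Cyclic}, $M_{|Q}$ is a permutation module.
As $M$ is a summand of ${\rm Ind}_Q^NM_{|Q}$, each indecomposable
summand of $M$ is a summand of some $k[N/H]$, with $1\neq H\subset Q$.
So $M$ is a trivial source module. Since $P\subset H$ and $P$ is normal
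in $N$, the group $P$ acts trivially on $M$. Therefore
$$M=\Tate^0(P,M)\simeq\mc O(Z)^{(p)}$$
as $k[N]$-modules.

Next, $P$ is the only subgroup of order $p$ of $N$, so it fixes only
one point of $G/N$. Hence $k[G/N]$ is the sum of $k$ and a projective
module. Tensoring with $\dR(X)$ gives
$\dR(X)\sim{\rm Ind}_N^GM$.

Finally, a lattice $\Lambda\sim\cris(X/W)$ restricts to a permutation
lattice over $Q$, by Theorem \ref{Cyclic}. So it has trivial source,
and such a lattice is determined by its reduction modulo $p$ (see
\cite{Broue}). \qed

\subsubsection{The cohomology ring}

Carrell and Lieberman \cite{CL} recover the cohomology ring of a
complex projective manifold from the zero scheme of a vector field. A
wild automorphism can play the same role.

\begin{cor}
Let $P$ have odd order $p>d$, with $Z=X^P$ finite. Suppose that
$H^*_{\rm dR}(X)$ vanishes in odd degrees and that $P$ acts trivially
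on it. Then $H^*_{\rm dR}(X)$ is the graded ring associated to a
filtration of $\mc O(Z)^{(p)}$.
\end{cor}

\begin{proof}
The crystalline cohomology is torsion free. Since $p$ is odd, $P$ acts
trivially on it. By the Lefschetz formula, the length of $Z$ is
$\dim H^*_{\rm dR}(X)$. Consider the multiplicative spectral sequence
$$\Tate^i(P,H^j_{\rm dR}(X))\Rightarrow\Tate^{i+j}(P,\dR(X)).$$
In total degree $0$, its initial term is the ring
$\bigoplus_ju^{-j}H^{2j}_{\rm dR}(X)$, and its abutment is
$\mc O(Z)^{(p)}$. They have the same dimension, so the former is the
associated graded ring of the latter.
\end{proof}

\subsection{Fixed schemes of positive dimension}

\begin{proof}[Proof of Theorem \ref{Curves}]
Write $V_j$ for the Jordan block of size $j$. The indecomposable
$W[G]$-lattices are $W$, $W[\zeta]$ and $W[G]$ (see \cite{CR}, \S34B),
and they reduce to $V_1$, $V_{p-1}$ and $V_p$. Put
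$e_i=\dim E^i(\sigma)$, and let $\mc P$ be the minimal complex of
Proposition \ref{global}. The differential of $\mc P[G]$ is zero, so
$\mc P^i$ is the sum of $k^{\oplus e_i}$ and a free module.

(i) By (\ref{trace}), $a-b=L(\sigma)=\sum(-1)^ie_i$. The stupid
filtration of $\mc P$ gives $a+b=\dim\Tate^0(G,\mc P)\leq\sum e_i$.
Subtracting, we get the bound on $b$.

(ii) Locally, the complex
$\mc K=\mc O_\Delta\otimes^L\mc O_{\Gamma_\sigma}$ is the Koszul
complex of $d$ functions on $X$ which generate an ideal of grade at
least $d-1$. So it has homology only in degrees $0$ and $1$, supported
on $Z$. Hence $e_i=0$ for $|i|>1$, and $e_1=g$, where
$g=\dim H^1(Z,\mc O_Z)$.

The derived duals of $\mc O_\Delta$ and $\mc O_{\Gamma_\sigma}$ are
$\mc O_\Delta\otimes{\rm pr}_1^*\omega_X^{-1}[-d]$ and
$\mc O_{\Gamma_\sigma}\otimes{\rm pr}_2^*\omega_X^{-1}[-d]$. So
$\mc K^\vee\otimes\omega_{X\times X}[2d]\simeq\mc K$, and Serre duality
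gives $e_{-1}=e_1=g$.

The differentials of $\mc P$ are stably zero, by minimality. So the
subcomplex $\mc P^{\geq0}$ is stably isomorphic to
$k^{\oplus e_0}\oplus k^{\oplus g}[-1]$, and $\mc P$ is stably the cone
of a morphism
$$k^{\oplus g}\longrightarrow k^{\oplus e_0}\oplus k^{\oplus g}[-1]$$
whose first component vanishes. We have $k[\pm1]\sim V_{p-1}$. The
stable morphisms $k\ra V_{p-1}$ are the multiples of the inclusion of
the socle, whose cone is $V_{p-2}$. So the second component is a
matrix over $k$, of rank $r$ say, and
$$V_1^{\oplus a}\oplus V_{p-1}^{\oplus b}\simeq
V_1^{\oplus e_0}\oplus V_{p-1}^{\oplus 2g-2r}\oplus V_{p-2}^{\oplus r}.$$
If $p\geq5$, this forces $r=0$. If $p=3$, it gives
$a-b=e_0-2g+3r=L(\sigma)+3r$, so $r=0$ by (i). In both cases $b=2g$.
\end{proof}

\subsection{Explicit expression for curves and surfaces}

\begin{lem}
\label{split}
If $X$ is connected, $d\geq1$, and $G$ is a cyclic $p$-group fixing a
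point, then
$$\cris(X/W)\sim W^{\oplus2}\oplus\tau_{[1,2d-1]}\cris(X/W).$$
\end{lem}

\begin{proof}
Restriction to the fixed point splits off $H^0=W$ in the derived
category of $W[G]$. By Poincar\'e duality, $H^{2d}[-2d]$ splits off as
well. Finally $W[-2d]\sim W$, by periodicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Surfaces}]
By duality $H^3_{\rm dR}(X)=0$. So crystalline cohomology vanishes in
degrees $1$ and $3$, and $H^2_{\rm cris}(X/W)$ is a lattice with
reduction $H^2_{\rm dR}(X)$. Lemma \ref{split} and Theorem \ref{Curves}
give
$$W^{\oplus2}\oplus H^2_{\rm cris}(X/W)\sim
W^{\oplus L(\sigma)+2g}\oplus W[\zeta]^{\oplus2g},$$
and we conclude by the Krull-Schmidt theorem.
\end{proof}

In the same way, Theorem \ref{Cyclic} determines $H^2_{\rm cris}(X/W)$
for such a surface under any cyclic $p$-group which fixes a point and
whose nontrivial elements have finite fixed schemes.

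Let us also check Theorem \ref{Cyclic} against the known case. Take a
$\mathbb Z/p^n$-cover of curves with a single branch point, totally
ramified, with lower jumps $b_1<\dots<b_n$ and upper jumps
$u_1<\dots<u_n$. Then $\mu_j=b_{j+1}+1$. The multiplicities in Theorem
\ref{Cyclic} are $u_1+1$ for $j=0$, and $u_{j+1}-u_j$ for $j>0$; their
integrality is the Hasse-Arf theorem. Putting $u_0=1$, we find by Lemma
\ref{split} that $H^1_{\rm cris}(X/W)$ is the sum of a free module and
of
$$\bigoplus_{j=0}^{n-1}
\ker\big(W[G]\ra W[G/\langle\sigma^{p^j}\rangle]\big)^{\oplus u_{j+1}-u_j}.$$
This agrees with \cite{Gar}, Theorem 1.2.

\subsection{Involutions}

For surfaces, the local actions considered here were put in normal
form by Artin \cite{Art}, and a family of examples in any dimension is
studied in \cite{LS}. The proof below needs no normal form.

\begin{proof}[Proof of Theorem \ref{Invol}]
All Tate groups of a $k[G]$-module $M$ are equal to
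$\ker(\sigma+1)/{\rm im}(\sigma+1)$. Their dimension $t(M)$ is the
number of trivial summands of $M$.

(i) By Lemma \ref{open} we may replace $X$ by a stable affine
neighbourhood $U$ of $Z$. The Tate cohomology of $\mc E(U)$ is a finite
$\mc O(U)^G$-module supported on the image of $Z$, and its formation
commutes with localization. So $t=\sum_{z\in Z}t(\mc E_z)$.

Let $x_1,\dots,x_d$ be local parameters at $z$. The invariant functions
$a_i=x_i+\sigma x_i$ generate the ideal of $Z$ at $z$, so they form a
regular sequence. Put $M_i=\mc E_z/(a_1,\dots,a_i)$. We have exact
sequences of $k[G]$-modules
$$0\ra M_{i-1}\xrightarrow{\;a_i\;}M_{i-1}\ra M_i\ra0.$$
If $m$ is invariant, then $a_im=(\sigma+1)(x_im)$. So $a_i$ acts by
zero on Tate cohomology, and the long exact sequence gives
$t(M_i)=2t(M_{i-1})$. Hence $t(M_d)=2^dt(\mc E_z)$, as required.

(ii) The involution acts on $\mc L_{|Z}$ by a unit of $\mc O(Z)$ of
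square $1$. So it acts trivially on $\mc L^{\otimes2n}_{|Z}$, and we
apply (i) and Serre vanishing.

(iii) Write $\cris(X/W)\sim W^{\oplus a}\oplus W[\zeta]^{\oplus b}$,
where now $\zeta=-1$. The Hodge filtration and (i) give
$$a+b=\dim\Tate^0(G,\dR(X))\leq\sum_{i=0}^d\binom di\frac{\mu}{2^d}=\mu.$$
On the other hand $a-b=\mu$ by (\ref{trace}). So $a=\mu$ and $b=0$.
\end{proof}

\end{document}
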